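# Characteristic numbers of linear orbits of plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degree of the closure of the $\mathrm{PGL}(3)$-orbit of a plane curve counts its translates through general points. Aluffi and Faber computed this degree, first for curves with small orbits and then for all curves. We compute the remaining characteristic numbers of the orbit, in which any number of the points is replaced by tangent lines, for every complex plane curve. The answer is a finite sum of integrals over Newton polyhedra attached to a curve in the flag variety. We evaluate it in closed form for unions of curves $x^n=\lambda y^mz^{n-m}$ and for Plücker curves.

## §0. Introduction

Under $G=\mathrm{PGL}(3)$ a reduced plane curve $C$ moves in a family of dimension at most 8, its *linear orbit*. If this dimension is $i+j$, finitely many curves in the orbit pass through $i$ general points and touch $j$ general lines. These counts, the *characteristic numbers* of the orbit, are the subject of this paper.

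The number with $j=0$ is the degree of the orbit closure. Aluffi and Faber determined it for smooth curves in [A-F1], for curves with positive-dimensional stabilizer in [A-F2, Theorem 1.1] and [A-F3], and for arbitrary curves in [A-F4]. As they observe, passing to the dual curve gives the number with $i=0$. To our knowledge, the intermediate numbers have been available only in low degree, notably for conics and cubics ([M-X], [Al1], [Al2]).

The difficulty is that two rational maps must be resolved at once, one for $C$ and one for its dual, and their base schemes overlap. We avoid an explicit resolution. One point-condition and one line-condition still meet properly when the point is placed on the line, and their intersection then fibers over a curve of flags. After localization, what remains is a toric problem along this curve.

Localization has been applied to orbit closures in [L-P-T] and [Deo]. Integration of Weyl's polynomial over weight polytopes goes back to [Kaz], and sums of integrals over the places of a curve appear in [P-S]. For curves with finite stabilizer we also rely on the classification of limits in [A-F4] and [A-F5].

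The results are stated in §1. The reduction to a curve of flags is in §2, and the few numbers it leaves undetermined are computed in §3. The closed formulas are derived in §4.

## §1. Statement of the main results

We work over $\mathbb C$. Let $C:F=0$ be a curve of degree $d$ in the plane, and $C':F'=0$ a curve of degree $e$ in the dual plane. Both may be reducible or nonreduced. A point $P$ of the plane is also regarded as a line of the dual plane.

Let $G_0\subset G$ be a connected subgroup of dimension 0 or 1 preserving both curves. For $i+j=8-\dim G_0$, let $N_j=N_j(C,C')$ be the number of cosets $G_0\varphi$ such that $\varphi$ sends $i$ general points into $C$ and $j$ general lines into $C'$. Each coset is counted with the product of the multiplicities of the components involved.

Suppose that $C$ is reduced, $C'$ is the dual of its nonlinear part, and the stabilizer of $C$ consists of $A$ cosets of $G_0$. Then the characteristic numbers are the $N_j/A$.

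Fix coprime integers $1\le m<n$, and put $\overline m=n-m$.

**Theorem 1.1.** *Let $C$ be the union of $S$ distinct curves $x^n=\lambda y^mz^{\overline m}$, $\lambda\neq0$, so that $d=nS$. Let $C'$ be its dual and $G_0=\mathbb G_m$. Then $N_j=N_{7-j}$, and*
$$\begin{aligned}
N_0&=6n^2m^2\overline m^2S^7-S(84d^2-252d+192),\\
N_1&=3n^4m\overline mS^7-S(30d^3-192d+192),\\
N_2&=n^4(n^2+2m\overline m)S^7-S(d^5+10d^4+25d^3-113d^2+72d+12),\\
N_3&=3n^6S^7-S(12d^5-21d^4+81d^3-222d^2+231d-78).
\end{aligned}$$

The first line is in [A-F2]. For cuspidal cubics we recover Schubert's $24,60,114,168$. For $x^7=y^4z^3$ we find $39792,\ 77298,\ 130902,\ 183240$.

The general statements need some notation. Let $\mathbb F$ be the variety of flags $(p,\ell)$. The conditions $p\in C$ and $\ell\in C'$ cut out a 1-cycle
$$\Gamma=\sum\mu_a\Gamma_a\quad\text{on }\mathbb F.$$

In $\mathbb Q[k,k']$ put
$$\alpha=2k-k',\qquad\beta=2k'-k,\qquad\theta=\alpha+\beta .$$
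Linear forms $\chi$ in $k,k'$ are called *weights*. The measure $d\chi$ gives $\mathbb Z\alpha+\mathbb Z\beta$ covolume 1.

We use affine coordinates $(x,y)$ for points and $(U,V)$ for lines $y=Ux+V$. The *standard flag* consists of the origin and the $x$-axis. A *frame* for a flag is an element $g\in G$ carrying the standard flag to it. Write
$$F\circ g=\sum f_{ab}\,x^ay^b,\qquad F'\circ g=\sum f'_{ab}\,U^aV^b .$$
The weight of $x^ay^b$ is $a\alpha+b\theta$, and that of $U^aV^b$ is $a\beta+b\theta$.

Let $S_3$ permute $k,\ k'-k,\ -k'$, and set $\langle R\rangle=\sum_{\sigma\in S_3}\sigma\big(R/(\alpha\beta\theta)\big)$. For a cubic form $R$, this is the sum of the coefficients of $k^2k'$ and $kk'^2$. For an array $J=(J_{pp'})$ of rational functions, put
$$[J]_j=\Big\langle\sum_{p,p'\ge0}\binom i{p+1}\binom j{p'+1}(dk)^{i-p-1}(ek')^{j-p'-1}J_{pp'}\Big\rangle .$$

*Small orbits.* Let $G_0$ act by $(t^mx,t^ny)$. As in [A-F2], let $C$ be
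$$x^ry^qz^{\overline q}\prod(x^n-\lambda_l y^mz^{\overline m})^{s_l}=0,\qquad S=\sum s_l .$$
Let $C'$ be any $G_0$-invariant curve. It has the same shape in $(U,V)$, with $m$ and $\overline m$ interchanged. With $(a,b,c)=(r+n\tau,\ q+m(S-\tau),\ \overline q+\overline m(S-\tau))$, define
$$\begin{aligned}
P_0(C)&=630\int_0^Sa^2b^2c^2\,d\tau-\sum\omega_0(s_l),&\omega_0(s)&=84d^2s^5-252ds^6+192s^7,\\
P_1(C)&=180\int_0^Sab^2c(a+c)\,d\tau-\sum\omega_1(s_l),&\omega_1(s)&=30d^2s^4-60ds^5+24s^6,\\
P_2(C)&=60\int_0^Sab^2c\,d\tau-\sum\omega_2(s_l),&\omega_2(s)&=10ds^4-14s^5,
\end{aligned}$$
and $P_j=0$ for $j\ge3$.

Consider the components $\Gamma_a$ whose general flag has a finite point $(x_0,y_0)$ and a finite slope $\sigma$. Each contains a dense $G_0$-orbit. Pick a flag in that orbit, with stabilizer of order $\nu_a$, and use the frame $(x,y)\mapsto(x_0+x,\ y_0+\sigma x+y)$. Let $\Delta_a,\Delta'_a$ be the convex hulls of the weights occurring in $F\circ g$ and $F'\circ g$.

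**Theorem 1.2.** *For these pairs, $N_j=e^jP_j(C)+d^iP_i(C')+[J]_j$, where*
$$\sum J_{pp'}\frac{u^pu'^{p'}}{p!\,p'!}=\sum_a\frac{\mu_a}{\nu_a}\int_{u\Delta_a+u'\Delta_a'}\exp(-\chi)\,d\chi\qquad(u,u'>0).$$

The case $j=0$ is Theorem 1.1 of [A-F2], in another form.

*Arbitrary curves.* Now let $G_0=1$. Let $d_a,e_a$ be the degrees on $\Gamma_a$ of the hyperplane classes of the plane and of the dual plane. At a point $\xi$ of the normalization of $\Gamma_a$, choose frames varying regularly near $\xi$.

Let $\mathcal N_\xi\subset\mathbb R^3$ be the convex hull of the points $(a\alpha+b\theta,\ \operatorname{ord}_\xi f_{ab})$, plus the octant spanned by $\alpha$, $\beta$ and the third axis. Define $\mathcal N'_\xi$ likewise from $F'$. Then $u\mathcal N_\xi+u'\mathcal N'_\xi$ is the region above the graph of a function $\vartheta_\xi$. Its domain $\Pi_a$ does not depend on $\xi$, and $\vartheta_\xi=0$ for almost all $\xi$. Define an array $I=I(C,C')$ by
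$$\sum I_{pp'}\frac{u^pu'^{p'}}{p!\,p'!}=\sum_a\mu_a\int_{\Pi_a}\Big(ud\,d_a+u'e\,e_a-\chi(d_a,e_a)-\sum_\xi\vartheta_\xi(\chi)\Big)\exp(-\chi)\,d\chi .\tag{1.1}$$
The integrals converge for $\alpha,\beta>0$.

Let $a_6,a_7,a_8$ be the top coefficients of the predegree polynomial of $C$, computed in [A-F4]. Let $\Omega(d)$ be the sum of local terms given in (3.1) below. Put
$$A_0(C)=a_8,\qquad A_1(C)=2a_7-\Omega(d),\qquad A_2(C)=a_6-\tfrac17\Omega'(d),$$
and $A_j=0$ for $j\ge3$.

**Theorem 1.3.** *Let $C,C'$ be arbitrary, $L$ a general line and $P$ a general point. For $i+j=8$,*
$$N_j=e^jA_j(C)+d^iA_i(C')+\big[I(C,C')-I(C,eP)-I(dL,C')+I(dL,eP)\big]_j .$$

Call an irreducible curve of degree $\ge2$ a *Plücker curve* if it and its dual have only ordinary nodes and cusps, and none of its singular points lies on a bitangent or an inflectional tangent. A general curve of degree $d$ is an example.

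**Corollary 1.4.** *For a Plücker curve of degree $d$ and class $e$, with $\kappa$ cusps, paired with its dual,*
$$\begin{aligned}
N_0={}&d^8-1792d^4+10500d^3-20523d^2+13194d+(420d^2-2088d+2556)e\\
&-108(d-3)(7d-17)\kappa,\\[3pt]
N_1={}&(105d^2-399d+330)e^2+(2d^7-420d^4+1792d^3-3444d^2+5730d-5388)e\\
&-840d^4+6972d^3-18564d^2+15888d\\
&-\kappa\big((189d^2-819d+810)e+126d^2-882d+1476\big),\\[3pt]
N_2={}&(30d^2-78d+24)e^3+(4d^6-105d^4+240d^3-487d^2+1266d-768)e^2\\
&-(3d^6+135d^4-1260d^3+3798d^2-8604d+11040)e\\
&-60d^4+2040d^3-10380d^2+13800d\\
&-\kappa\big((54d-144)e^2+(360d^2-1584d+1728)e-180d^2+936\big),\\[3pt]
N_3={}&(10d^2-15d-6)e^4+(8d^5-30d^4+10d^3-90d^2+177d+192)e^3\\
&-(18d^5-90d^4+255d^3-425d^2-846d+1326)e^2\\
&+(10d^5-240d^4+1985d^3-5445d^2+5340d-5340)e\\
&+d^6+170d^4-1245d^3+924d^2+3840d\\
&-\kappa\big((180d-414)e^2+(540d^2-2520d+2646)e-900d^2+2970d-1692\big),\\[3pt]
N_4={}&(8d-12)e^5+(10d^4-36d^3+41d^2-135d+210)e^4\\
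&-(36d^4-144d^3+324d^2-232d-744)e^3+(41d^4-324d^3+1336d^2-93d-4590)e^2\\
&+(8d^5-135d^4+1528d^3-5925d^2+5316d+3000)e\\
&-12d^5+210d^4-2064d^3+6642d^2-5856d\\
&-72\kappa\big((6d-13)e^2+(6d^2-40d+52)e-13d^2+52d-41\big).
\end{aligned}$$
*One obtains $N_{8-j}$ from $N_j$ by substituting $(e,\ d,\ \kappa+3e-3d)$ for $(d,e,\kappa)$.*

For example, the orbit of a general quartic has characteristic numbers
$$14280,\ 85680,\ 489888,\ 2650704,\ 11868192,\ 42814800,\ 120130080,\ 252827568,\ 406758744 .$$

## §2. Reduction to a curve of flags

### §2.1. Two incident conditions

Let $Y$ be a normal projective $G$-equivariant completion of $G_0\backslash G$ on which $\varphi\mapsto F\circ\varphi$ and $\varphi\mapsto F'\circ\varphi$ are morphisms. Let $W,W'$ be the pull-backs of the hyperplane classes.

The point-conditions have no common zero on $Y$, nor do the line-conditions. So $i+j$ general conditions meet away from the boundary, and their components meet transversally by Kleiman's theorem. Thus
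$$N_j=W^iW'^j.$$

**Lemma 2.1.** *Let $K\subset G$ be a connected subgroup under which the standard flag has an open orbit, and let $Z\subset Y$ be a $K$-invariant subvariety. The point-condition for the origin and the line-condition for the $x$-axis meet $Z$ in codimension at least 2.*

*Proof.* An irreducible surface in $\mathbb F$ cannot be a union of fibers of both projections. So each point of $Z$, through its curve and its dual-plane curve, determines a set of flags of dimension 1. The resulting incidence variety in $Z\times\mathbb F$ has dimension $\dim Z+1$. Its fibers over the open orbit are isomorphic, and hence have dimension at most $\dim Z-2$. ∎

Both conditions are invariant under the diagonal torus $T$. Let $\eta,\eta'$ be their equivariant classes.

On the flag variety of the source of $\varphi$, let $k$ be the class of the condition that the line contain a given point, and $k'$ the dual class. We use the same letters for their equivariant restrictions to the *flag at infinity* $\big((0:1:0),\ z=0\big)$. The two conditions are the vanishing of $f_{00}$ and $f'_{00}$, so
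$$W=\eta+dk,\qquad W'=\eta'+ek'.\tag{2.1}$$
The tangent weights at the flag at infinity are $\alpha,\beta,\theta$. Hence $\langle\ \rangle$ is the localization formula [E-G] on the flag variety.

We also use the formula of [Brion] in its toric form. Let a line bundle on a toric variety be generated by monomials with Newton polyhedron $\Delta$. Then the equivariant integral of its Chern character is $\int_\Delta\exp(-\chi)\,d\chi$. This holds for projective toric varieties. It also holds for toric blow-ups of affine space, with the integral defined by localization.

### §2.2. One-dimensional stabilizers

Let $B$ be the stabilizer of the flag at infinity. Let $G_0\subset B$ be the group of Theorem 1.2, or the additive group
$$(x,y)\mapsto(x+t,\ y+2tx+t^2).\tag{2.2}$$
In both cases $J$ is defined as in Theorem 1.2. Choose $Y$ so that taking the inverse image of the flag at infinity defines a morphism to $\mathbb F$. Its fiber $Z$ is a completion of $G_0\backslash B$.

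**Proposition 2.2.** $N_j=e^j\,W^ik'^j+d^i\,k^iW'^j+[J]_j$.

*Proof.* By localization, $N_j=\big\langle\int_Z(\eta+dk)^i(\eta'+ek')^j\big\rangle$. The terms free of $\eta'$ add up to $e^jW^ik'^j$, and those free of $\eta$ add up to $d^ik^iW'^j$. The term free of both vanishes. It remains to show that
$$\int_Z\eta^{p+1}\eta'^{p'+1}=J_{pp'}.$$

Apply Lemma 2.1, with $K=B$, to $Z$ and to the components of its boundary. The two conditions meet properly, and no component of their intersection lies in the boundary.

Each element of $B$ is uniquely the product of one of the frames of Theorem 1.2 and an element of $T$. Therefore $\eta\eta'=\sum\mu_a[Z_a]$, where $Z_a$ is the closure of the image of $gT$, and $g$ is the frame chosen on $\Gamma_a$. The map $T\to Z_a$ has degree $\nu_a$. On $T$ the two linear systems are spanned by monomials, with Newton polygons $\Delta_a$ and $\Delta_a'$. Brion's formula for $u\eta+u'\eta'$ finishes the proof. ∎

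### §2.3. Arbitrary pairs

Now let $G_0=1$. We recall the local structure of the variety $X$ of complete collineations [DC-P].

Its closed orbit is $\mathbb F\times\mathbb F$, recording an image flag and a kernel flag. Let $h,h'$ be the hyperplane classes of the image point and of the image line. The normal bundle of the closed orbit is a sum of two line bundles, of classes
$$(2h-h')+\alpha,\qquad(2h'-h)+\beta.\tag{2.3}$$
The fixed locus of $T$, acting on the right, consists of the six copies of $\mathbb F$ on which the kernel flag is $T$-fixed.

The copy belonging to the flag at infinity has an open neighborhood consisting of the products
$$g\circ(t_1x,\ t_1t_2y)\circ\nu .$$
Here $g\in G$, $(t_1,t_2)\in\mathbb A^2$, and $\nu$ lies in the unipotent group fixing the standard flag. Forgetting $\nu$ makes this neighborhood an affine bundle over the rank-two vector bundle $\mathcal V\to\mathbb F$ with classes (2.3).

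The two base ideals are pulled back from $\mathcal V$. In a local frame they are
$$\mathcal I=(f_{ab}\,t_1^{a+b}t_2^b),\qquad\mathcal I'=(f'_{ab}\,t_1^bt_2^{a+b}).\tag{2.4}$$
In particular, the polyhedra of §1 do not depend on the frames.

Take for $Y$ the normalized blow-up of $X$ along the product of the base ideals, and let $\widetilde{\mathcal V}$ be the corresponding blow-up of $\mathcal V$. If $E,E'$ are the divisors defined by the two ideals, then $\eta=dh-E$ and $\eta'=eh'-E'$ on $\widetilde{\mathcal V}$. Pushing forward to $X$ and localizing gives
$$N_j=\Big\langle\int_{\widetilde{\mathcal V}}(\eta+dk)^i(\eta'+ek')^j\Big\rangle.\tag{2.5}$$
The integral means: push forward to $\mathcal V$, restrict to the zero section, divide by the classes (2.3), and integrate over $\mathbb F$.

**Lemma 2.3.** $\int_{\widetilde{\mathcal V}}\eta^{p+1}\eta'^{p'+1}=I_{pp'}(C,C')$.

*Proof.* Apply Lemma 2.1 with $K=G$. It shows that $\eta\eta'$ is represented by the proper transform of $\sum\mu_a\mathcal V|_{\Gamma_a}$. We must therefore integrate $\exp(u\eta+u'\eta')$ on the blow-up of the pull-back of $\mathcal V$ to the normalization of $\Gamma_a$.

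First replace by 1 every coefficient in (2.4) that is not identically zero on $\Gamma_a$. The blow-up becomes a bundle of toric surfaces. By Brion's formula and (2.3), the integral is
$$\int_{\Gamma_a}\exp(ud\,h+u'e\,h')\int_{\Pi_a}\exp\big(-\chi-\chi(h,h')\big)\,d\chi .$$
This is the part of (1.1) not involving the $\vartheta_\xi$.

Restoring the coefficients changes the pushed-forward class by classes supported on finitely many fibers. Near the fiber over $\xi$, with local parameter $t$, all the ideals are monomial in $t,t_1,t_2$. So the change may be computed on $\mathbb A^3$. Give $t$ an auxiliary weight $\varepsilon$. By Brion's formula in dimension three, the change is
$$\int_{\Pi_a}\frac{\exp(-\varepsilon\vartheta_\xi(\chi))-1}{\varepsilon}\,\exp(-\chi)\,d\chi .$$
Since the class is supported on $t=0$, we may set $\varepsilon=0$. This gives the remaining part of (1.1). ∎

**Proposition 2.4.** *For $L$ and $P$ general,*
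$$N_j(C,C')=e^jN_j(C,P)+d^iN_j(L,C')+\big[I(C,C')-I(C,eP)-I(dL,C')+I(dL,eP)\big]_j .$$

*Proof.* Expand (2.5) for the four pairs and take the alternating sum. The terms free of $\eta'$ depend only on $e$ and on the first member of the pair, so they cancel. The terms free of $\eta$ cancel likewise. Lemma 2.3 evaluates the rest.

Finally, $N_j(dL,eP)=0$. Indeed $i\ge3$ or $j\ge3$, while three general points are not collinear and three general lines are not concurrent. ∎

## §3. Degree computations

By duality, it remains to compute $W^ik'^j$ in Proposition 2.2 and $N_j(C,P)$ in Proposition 2.4. Both vanish for $j\ge3$.

### §3.1. Small orbits with a marked point

**Proposition 3.1.** *Let $j\le2$.*

(1) *For $C$ as in Theorem 1.2, $W^{7-j}k'^j=P_j(C)$.*

(2) *For $C:z^q\prod(yz-x^2-\lambda_lz^2)^{s_l}=0$ and the group (2.2), $W^{7-j}k'^j=\omega_j(S)-\sum\omega_j(s_l)$.*

*Proof.* (1) Let $M$ be the smooth sixfold of triples of lines $(x,y,z)$, together with a point lying on $x$ and $z$. Denote the classes of the lines by $h_1,h_2,h_3=k$. The nonzero top-degree monomials in these classes and $k'$ are the products of $h_2^2$ with
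$$h_1^2h_3^2,\qquad h_1^2h_3k',\qquad h_1h_3^2k',\qquad h_1h_3k'^2 ,$$
and each has degree 1.

The bundle $\mathbb P\big(\mathcal O(-nh_1)\oplus\mathcal O(-mh_2-\overline mh_3)\big)$ parametrizes pairs $(\phi:\psi)$ of multiples of $x^n$ and $y^mz^{\overline m}$. It is birational to $G_0\backslash G$. Let $\zeta$ be its hyperplane class, and put $D=rh_1+qh_2+\overline qh_3+S\zeta$. Since $(\zeta-nh_1)(\zeta-mh_2-\overline mh_3)=0$, the class $D^{N+1}$ pushes forward to
$$(N+1)\int_0^S(ah_1+bh_2+ch_3)^N\,d\tau .$$
So $D^{7-j}k'^j$ is the integral in $P_j$.

The schemes $Z_l:\phi=\lambda_l\psi$ are disjoint. After blowing them up, $W=D-\sum s_lE_l$. Each $Z_l$ is supported on a copy of $\mathbb F$ on which the three lines coincide, and there $D=dk$.

Over the flag at infinity the first two lines are affine functions $x_0+x_1x$ and $y_0+y_1x+y_2y$. Near $Z_l$ we may normalize $x_0=1$. For a constant $c\ne0$, the ideal of $Z_l$ is then generated by the coefficients of
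$$y_0+y_1x+y_2y-c(1+x_1x)^{n/m}.$$
It is therefore
$$\big(y_0-c,\ \ y_1-c\tfrac nmx_1,\ \ y_2,\ \ x_1^2\big).$$
This is a complete intersection of length 2, with normal weights $0,\alpha,\theta,2\alpha$. The Segre class [Fulton] of $Z_l$ is thus
$$\frac{2}{(1+\alpha)(1+2\alpha)(1+\theta)}=2\big(1-(7k-2k')+(9k^2+3kk'-21k'^2)+96k^2k'\big).$$
Write $\sigma_N$ for its term of degree $N$. The amount to be subtracted for $Z_l$ is
$$\sum_N\binom{7-j}{N+4}s_l^{N+4}\big\langle(dk)^{3-j-N}k'^j\sigma_N\big\rangle=\omega_j(s_l).$$

(2) The map $\varphi\mapsto(y-x^2)\circ\varphi$ has degree 2 from $G_0\backslash B$ to the space spanned by $1,x,y,x^2$. Complete this space to $\mathbb P^4$, with hyperplane at infinity $\zeta$, and blow up the constants $\lambda_l$. Then $W=dk+S\zeta-\sum s_lE_l$. The divisors $\zeta,E_l$ are disjoint, and the weights are again $0,\alpha,\theta,2\alpha$. So $\zeta$ contributes $\omega_j(S)$, and $E_l$ contributes $-\omega_j(s_l)$. ∎

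With Proposition 2.2, this proves Theorem 1.2.

### §3.2. Arbitrary curves with a general marked point

Let $Y_C$ be the normalized graph of $\varphi\mapsto F\circ\varphi$ over the $\mathbb P^8$ of matrices. Let $H$ be the hyperplane class of $\mathbb P^8$ and $E$ the exceptional divisor. By definition, $a_N=H^{8-N}W^N$.

We use the following result ([A-F4, §2], proved in [A-F5]) on the components of $E$ lying over matrices of rank 1. There is one for each nonlinear component of $C$. On it, the kernel is a line and the limit curve is supported on this line and a conic tangent to it. The others lie over singular points and flexes. In affine coordinates centered at such a point, they are reached by the translates of the following germs.

- **(i)** The germ $(tx,ty)$. Let $\mu$ be the multiplicity of the point, and $r_l$ the multiplicities of the lines in the tangent cone.
- **(ii)** The germ $(t^mx,t^ny)$, for each line $y=0$ of the tangent cone and each side of the Newton polygon with slope $-m/n\in(-1,0)$. The limit is a curve as in Theorem 1.2.
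- **(iii)** The germ $\big(t+t^\rho x,\ g(t)+g'(t)t^\rho x+t^\gamma y\big)$, with $\rho=1+(\gamma-\gamma_0)/2$. Here $g$ is a truncated Puiseux series, taken up to conjugacy, with leading exponent $\gamma_0\in(1,\gamma)$. At least two branches of $C$ must agree with $g$ below $x^\gamma$ and differ at $x^\gamma$. The limit is as in Proposition 3.1(2), the $s_l$ counting the branches with each coefficient of $x^\gamma$. Let $\ell$ be the least common denominator of the exponents of $g$.

Let $w$ be the order of $F$ along the germ, and $G_0$ the corresponding one-parameter group fixing the limit. With its multiplicity in $E$, the component contributes the image of $w[G_0\backslash G]$ in cases (i) and (ii), and of $\ell w[G_0\backslash G]$ in case (iii). A germ for which this image has dimension less than 7 contributes zero.

Define
$$\begin{aligned}\Omega(d)={}&\sum_{\rm(i)}21(d-\mu)^2\Big(\mu^5-\sum(10\mu^2r_l^3-15\mu r_l^4+6r_l^5)\Big)\\&+\sum_{\rm(ii)}m\,P_0(\text{limit})+\sum_{\rm(iii)}\ell\rho\Big(\omega_0(S)-\sum\omega_0(s_l)\Big).\end{aligned}\tag{3.1}$$
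We put $c=d-a-b$ in $P_0$, and regard $\Omega$ as a polynomial in $d$ with the local data fixed.

**Proposition 3.2.** *For a general point $P$, $N_j(C,P)=A_j(C)$.*

*Proof.* Only $j=1,2$ need proof. Let $E_l$ be the components over matrices of rank 1. Let $k$ be the class of the kernel line on $E_l$, and $b_l$ the order along $E_l$ of the ideal of $2\times2$ minors.

For $j=1$ the line-condition is a minor, taken in general bases. Its pull-back to $Y_C$ is its proper transform plus $\sum b_lE_l$. Seven general point-conditions meet the proper transform only inside $G$, so
$$N_1(C,P)=2a_7-\sum b_l\,E_lW^7 .$$

For $j=2$ the two line-conditions say that $\varphi(p_0)=P$ for a given point $p_0$. Take $P=(0:1:0)$, with $z=0$ a general line through it. The equations are $z(\varphi(p_0))=x(\varphi(p_0))=0$. On $E$ they force $p_0\in\ker\varphi$, since $P\notin C$. By homogeneity in $p_0$, this is a divisor of class $k$ on each $E_l$, and has codimension at least 2 on the other components of $E$.

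To find the multiplicity, note that $\varphi\mapsto z\circ\varphi$ is a locally trivial fibration wherever it is defined. In a fiber, $\varphi$ is an affine map, and its linear part generates the ideal of minors. The first equation is pulled back from the base. Given the first, the second is the vanishing of a linear coefficient of $x\circ\varphi$. This has order exactly $b_l$, because $P$ is general and $E_l$ is $G$-invariant. Hence
$$N_2(C,P)=a_6-\sum b_l\,E_lW^6k .$$

The components attached to nonlinear components of $C$ contribute to neither sum, since a conic with a tangent line depends on six parameters. For the others, the ratio of $b_l$ to the multiplicity in $E$ can be read along the germ. It is $1/w$, $m/w$ or $\rho/w$. So $b_l[E_l]$ contributes $1$, $m$ or $\ell\rho$ times $[G_0\backslash G]$.

On $G_0\backslash G$ the class $W-dk$ is independent of $d$. Thus $W^7$ is a polynomial in $d$, with derivative $7W^6k$. In cases (ii) and (iii) it is given by Proposition 3.1.

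In case (i), $G_0\backslash G$ is birational to $\check{\mathbb P}^2\times\mathbb P^5$. The lines of the tangent cone determine disjoint planes in $\mathbb P^5$. After blowing these up, $W=(d-\mu)k+\mu\zeta-\sum r_lD_l$, where $\zeta$ is the hyperplane class and the $D_l$ are exceptional. The planes have Segre class $\zeta^3/(1+\zeta)^3$, which gives the first term of (3.1).

The two sums are therefore $\Omega(d)$ and $\Omega'(d)/7$. ∎

With Proposition 2.4, this proves Theorem 1.3.

## §4. Closed formulas, and variations

We record arrays by their ordinary generating functions $\sum J_{pp'}u^pu'^{p'}$, and write
$$v_\chi=\frac1{1+u\chi},\qquad w_\chi=\frac1{1+u'\chi}.$$

To integrate over a Minkowski sum, cut it into cells $u\sigma+u'\sigma'$, where $\sigma,\sigma'$ are simplices whose dimensions add up to 2. Such a cell contributes
$$|\det|\ u^{\dim\sigma}u'^{\dim\sigma'}\prod_{\chi\in\sigma}v_\chi\prod_{\chi\in\sigma'}w_\chi .$$
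The products run over the vertices, and the determinant is that of the two edge vectors. An unbounded direction $\alpha$ or $\beta$ counts as an edge, with factor $1/\alpha$ or $1/\beta$. To insert a function $\vartheta$ that is affine on the cell, multiply by the sum of the $uv_\chi$ and $u'w_\chi$, each weighted by the height of its vertex.

### §4.1. Unions of cuspidal curves

We prove Theorem 1.1. The dual $C'$ is a union of $S$ curves of type $(\overline m,n)$, so $e=d$.

On each component of $C$ fix a point off the coordinate triangle. Its $G_0$-orbit is free and dense in that component. So the relevant $\Gamma_a$ correspond to the lines of $C'$ through these $S$ points, and $\nu_a=1$.

Off the coordinate triangles, $C$ and $C'$ are smooth and have no flexes. By biduality, each chosen point lies on its own tangent, counted twice, and on $d-2$ other lines of $C'$, counted once. The latter are transversal to $C$ there. The polygons are
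$$\Delta=\operatorname{conv}(\epsilon\alpha,\ d\alpha,\ mS\theta,\ \theta),\qquad\Delta'=\operatorname{conv}(\epsilon\beta,\ d\beta,\ \overline mS\theta,\ \theta),$$
with $\epsilon=2$ for the tangent and $\epsilon=1$ for the other lines.

Each polygon is a triangle with its corner at the origin removed. Hence $J=S(d-2)\Lambda_1+2S\Lambda_2$, where
$$\begin{aligned}\Lambda_\epsilon={}&dS\,v_{mS\theta}\big(mu^2v_{d\alpha}+\overline muu'v_{d\alpha}w_{\overline mS\theta}+\overline mu'^2w_{d\beta}w_{\overline mS\theta}+muu'w_{d\beta}\big)\\&-\epsilon u^2v_{\epsilon\alpha}v_\theta-\epsilon u'^2w_{\epsilon\beta}w_\theta-d\,uu'(v_\theta w_{d\beta}+v_{d\alpha}w_\theta)+R_\epsilon .\end{aligned}$$
The first line comes from the full triangles, and the negative terms from removing one corner at a time. The correction for removing both is
$$R_1=uu'v_\alpha w_\beta,\qquad R_2=2\theta uu'v_{2\alpha}w_{2\beta}(uv_\theta+u'w_\theta).$$
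Expanding gives
$$\begin{aligned}
[J]_1&=3n^2m\overline m^2(\overline m-m)S^7-S(60d^2-216d+192),\\
[J]_2&=n^2(m^4+3m^3\overline m+7m^2\overline m^2+6m\overline m^3+\overline m^4)S^7\\
&\qquad-S(d^5+10d^4+15d^3-99d^2+72d+12),\\
[J]_3&=3n^6S^7-S(12d^5-21d^4+81d^3-222d^2+231d-78).
\end{aligned}$$
Also $N_0=P_0$, and
$$dP_1=3n^2m^2\overline m(n+2\overline m)S^7-Sd\,\omega_1(1),\qquad d^2P_2=3n^3m^2\overline mS^7-Sd^2\omega_2(1).$$
Theorem 1.2 now gives the four formulas. They are symmetric in $m$ and $\overline m$, so duality gives $N_j=N_{7-j}$. ∎

### §4.2. Other small orbits, and constraints

By [A-F3], the only other curves with a nonlinear component and a small orbit are the quadritangent conics of Proposition 3.1(2). Propositions 2.2 and 3.1 give all their numbers.

The orbit of a reduced curve with a nonlinear component has dimension less than 7 only for a conic, alone or with one tangent line. These two cases belong to the classical theory of complete conics. With this remark, all reduced plane curves are accounted for.

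The sides of the coordinate triangle may be added to $C$, and its vertices to $C'$, with variable multiplicities. By multilinearity, Theorem 1.2 therefore also counts curves with conditions imposed on the sides and vertices. This extends [A-F2, §4.3], which treats points and sides.

### §4.3. Plücker curves

We prove Corollary 1.4. Let $C$ have $\delta$ nodes, $\kappa$ cusps, $\tau$ bitangents and $\iota$ flexes. From [A-F4] and (3.1), $a_8$ is the stated $N_0$, and
$$\begin{aligned}
a_6&=d^6-52d^2+72d-15\iota-192\kappa-120\delta,\\
a_7&=d^7-112d^3+288d^2-192d-\iota(105d-216)-\kappa(1344d-3024)-\delta(840d-1818),\\
\Omega&=\iota(105d^2-504d+591)+\kappa(1344d^2-7056d+9120)+\delta(840d^2-4242d+5250).
\end{aligned}$$

The cycle $\Gamma$ is twice the conormal curve, of degrees $(d,e)$, plus a reduced residual curve, of degrees $(de-2d,\ de-2e)$. The generic ideals (2.4) are $(t_1),(t_2)$ on the residual curve, and $(t_1^2,t_1t_2),(t_2^2,t_1t_2)$ on the conormal curve. The corresponding integrals over $\Pi_a$ are
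$$\Phi_1=\frac{v_\alpha w_\beta}{\alpha\beta},\qquad\Phi_2=\frac{v_\theta w_{2\beta}}{\alpha\beta}+\frac{v_{2\alpha}w_{2\beta}(uv_\theta+u'w_\theta)}{\alpha}.$$
The part of (1.1) without $\vartheta$ is obtained from these by the operation
$$\Phi\mapsto(2d_a-e_a)\partial_\alpha\Phi+(2e_a-d_a)\partial_\beta\Phi+d\,d_a\,u\partial_u(u\Phi)+e\,e_a\,u'\partial_{u'}(u'\Phi).$$

The ideals change only where the point is singular on $C$ or the line is singular on $C'$. By hypothesis these cases never coincide. Substituting frames into the local equations $y=x^3+\cdots$, $y^2=x^3+\cdots$ and $(y-x^2+\cdots)(x-y^2+\cdots)=0$ gives the following ideals, up to integral closure. Here $t$ is a local parameter on $\Gamma$.

| | curve | flag | places | $\mathcal I$ | $\mathcal I'$ |
|---|---|---|---|---|---|
| 1 | conormal | flex, its tangent | $\iota$ | $(tt_1^2,t_1^3,t_1t_2)$ | $(t^2t_2^2,t^3t_1t_2,t_2^3,t_1^2t_2^2)$ |
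| 2 | conormal | node, branch tangent | $2\delta$ | $(t,t_1)(t_1^2,t_1t_2)$ | $(t_2^2,t_1t_2)$ |
| 3 | residual | flex, its tangent | $\iota$ | $(t^2t_1,t_1^3,t_1t_2)$ | $(t^4t_2,t^3t_1t_2,t_2^3,t_1^2t_2^2)$ |
| 4 | residual | node, branch tangent | $2\delta$ | $(t^2t_1,t_1^3,t_1^2t_2)$ | $(tt_2,t_2^2,t_1t_2)$ |
| 5 | residual | node, other tangent | $2\delta(e-4)$ | $(tt_1,t_1^2)$ | $(t_2)$ |
| 6 | residual | cusp, other tangent | $\kappa(e-3)$ | $(t^3t_1,t_1^2)$ | $(t_2)$ |

There are six further rows, dual to these. The cell formula evaluates $\int\vartheta_\xi\exp(-\chi)\,d\chi$ in the rows shown as
$$\begin{aligned}
T_1={}&3u'^2v_{3\alpha}w_\theta^2w_{2\theta}(\alpha^{-1}+3uv_\theta)+u^2v_{2\alpha}v_{3\alpha}v_\theta w_\theta(uv_{2\alpha}+3u'w_\theta)\\
&+u'^3v_\theta w_\theta w_{3\beta}(9w_\theta w_{2\theta}+3w_\theta w_{2\beta}+2w_{2\beta}^2),\\
T_2={}&u^2v_\theta^2v_{\alpha+\theta}w_{2\beta}(\beta^{-1}+uv_{3\alpha})+u^2v_{2\alpha}v_{3\alpha}w_{2\beta}(uv_\theta^2+uv_\theta v_{2\alpha}+u'v_{2\alpha}w_\theta),\\
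T_3={}&3u'^2v_{3\alpha}w_\theta^2w_{2\theta}(\alpha^{-1}+3uv_\theta)+4u^2v_\alpha v_{3\alpha}v_\theta w_\beta(uv_\alpha+2u'w_\beta)\\
&+u'^2v_\theta w_\beta w_\theta(4w_\beta+3w_\theta)(uv_{3\alpha}+2u'w_{3\beta})+9u'^3v_\theta w_\theta^2w_{2\theta}w_{3\beta},\\
T_4={}&2u^2v_\alpha^2v_{\alpha+\theta}w_{2\beta}(\beta^{-1}+2uv_{3\alpha})+2uu'v_\alpha v_{3\alpha}w_\beta w_{2\beta}(2uv_\alpha+u'w_\beta)\\
&+u'^3v_{3\alpha}w_\beta^2w_{2\beta}w_\theta,\\
T_5={}&u^2v_\alpha^2v_{2\alpha}w_\beta/\beta,\qquad T_6=3T_5 .
\end{aligned}$$

For the pair $(C,P)$, the curve of flags has degrees $(d,d)$ and generic integral $\Phi_1$. Its special places lie over the singular points of $C$ and the $e$ tangents through $P$. Their integrals total
$$(2\delta+3\kappa)T_5+e\,u^3v_\alpha^2v_{2\alpha}v_\theta w_\beta .$$
Replacing $P$ by $eP$ replaces $I(u,u')$ by $e\,I(u,eu')$. The pair $(L,C')$ is dual. The pair $(L,P)$ has degrees $(1,1)$, generic integral $\Phi_1$, and no special places.

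Every term in Theorem 1.3 is now an explicit rational function. It remains to extract coefficients, a mechanical step that we do not reproduce, and to substitute Plücker's relations
$$2\delta=d^2-d-e-3\kappa,\qquad2\tau=e^2-e-d-3\iota,\qquad\iota=\kappa+3(e-d).$$
The result is Corollary 1.4. ∎

The formulas pass the following checks.

- They vanish for conics and cuspidal cubics, whose orbits are small.
- For nodal cubics, $A=6$, and they give the classical numbers $12,36,100,240,480,712,756,600,400$; see [Al1].
- For smooth cubics with a general fixed $j$-invariant, $A=18$, and they give $12,48,192,768,2784,8832,21828,39072,50448$; compare [Al2].
- The nine numbers for quartics in §1 are divisible by 168. This is necessary, since they also apply to Klein's quartic.
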